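# The bulk–dislocation correspondence from one commutator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kubota computed the K-theory boundary map of the C\*-algebra of a screw-dislocated lattice by coarse index theory on a helical surface. We prove his theorem in three short steps, using only the six-term exact sequence and the K-groups of tori. The generator of $K_1$ of the dislocation ideal is the multiplicative commutator of two lattice translations. It therefore vanishes in $K_1$ of the whole algebra, and exactness makes it a boundary. We also determine the sign and prove the Real version, in which the choice of the top-degree generator matters.

## 1. Introduction

### The theorem

Let $\mathbb B$ and $\mathbb K$ be the bounded and the compact operators on $\ell^2(\mathbb Z^2)$. Let $S_x,S_y$ be the shifts by $(1,0)$ and $(0,1)$. Let $P$ be the projection onto the half-line $\{(x,0):x\le -1\}$, and let $p$ be the rank-one projection onto its endpoint $(-1,0)$.

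After a Fourier transform along the dislocation, the three translations of the screw-dislocated lattice are the following unitaries in $C(\mathbb T,\mathbb B)$:

$$
X(w)=S_x,\qquad Y(w)=S_y(1-P+\bar wP),\qquad Z(w)=w. \tag{1}
$$

Put $I=C(\mathbb T,\mathbb K)=\mathbb K\otimes C^*_r(\mathbb Z)$ and $A=C^*(X,Y,Z,I)$. Let $Q=C^*_r(\mathbb Z^3)=C(\mathbb T^3)$, with coordinate functions $u,v,w$. Kubota's extension is

$$
0\longrightarrow I\longrightarrow A\xrightarrow{\ \phi\ }Q\longrightarrow 0,
\qquad \phi(X)=u,\quad \phi(Y)=v,\quad \phi(Z)=w. \tag{2}
$$

Section 2 derives (1) and (2) from the lattice. Write $\partial$ for the boundary map of (2).

We use three textbook facts [RLL].

* **(a)** The six-term sequence of an extension is exact and natural.
* **(b)** $K_0(Q)$ is free abelian on the Bott generators $\beta_\emptyset,\beta_{xy},\beta_{xz},\beta_{yz}$, and $K_1(Q)$ is free abelian on $\beta_x,\beta_y,\beta_z,\beta_{xyz}$. Each generator is pulled back from the coordinate torus named by its subscript, where $x,y,z$ correspond to $u,v,w$.
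* **(c)** $K_0(I)=\mathbb Z[p]$ and $K_1(I)=\mathbb Z\beta$, where $\beta=[1-p+wp]$.

**Theorem 1** (Kubota [K, Theorem 2.8]). *The map $\partial:K_*(Q)\to K_{*-1}(I)$ sends $\beta_{xy}$ to the generator $\beta$, and sends the other seven Bott generators to zero.*

The statement in [K] fixes no orientations, so its first assertion is that $\partial\beta_{xy}$ generates $K_1(I)$. Section 3 proves the theorem in this form. Section 4 checks that the sign is $+$ in the usual conventions.

### Previous work

Protected modes on dislocations were predicted by Ran, Zhang and Vishwanath [RZV] and by Teo and Kane [TK]. I know of two existing routes to the value of $\partial\beta_{xy}$. Both go through an index theorem.

1. Kubota [K] constructs a homomorphism that lifts finite-propagation operators from the plane to a helical surface, and extends it to pseudolocal operators. He shows that it preserves Dirac classes. He then applies the "boundary of Dirac is Dirac" principle and identifies the equivariant coarse index with the family index. He deduces $\partial\beta_{xyz}=0$ from this result by the Künneth theorem.

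2. The family (1) describes the insertion of a magnetic flux through one plaquette. De Nittis and Schulz-Baldes [DS] prove that the spectral flow under flux insertion equals a Fredholm index, using the Aharonov–Bohm gauge and a theorem of Phillips. The index theorem of [BES] identifies that index with the Chern number. These papers do not consider (2), but their results can be translated to it.

There are also general frameworks for lattice defects, based on groupoids and KK-theory [Pr] and on adiabatic quantization [PPS]. Hannabuss, Mathai and Thiang [HMT] model a uniform distribution of screw dislocations by a different algebra, that of the Heisenberg group.

### What is new

The main contribution is the proof in Section 3. It uses only (a)–(c) and a one-line operator identity. It needs no Dirac operator, coarse geometry, spectral flow or index formula. It does not even need a representative of $\beta_{xy}$. No result of [K] is assumed.

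The identity itself is the familiar plaquette relation for magnetic translations [DS, §2.1], and an additive form appears in [K, Lemma 2.2]. The new observation is that this identity and exactness already determine $\partial\beta_{xy}$. Step 2 is Kubota's easy argument for six of the generators. Steps 1 and 3 replace the rest of his proof.

Sections 4–6 are complements on which Section 3 does not depend. They treat the sign, the Real case, and the variants in [K, §§4.1–4.2].

## 2. The extension

This section only checks that (1) and (2) describe the objects defined in [K].

**Coordinates.** For $a=(x,y)\in\mathbb Z^2\setminus\{0\}$ let $h(a)=\arg(x+iy)/2\pi\in[-\frac12,\frac12)$, and put $h(0)=0$. The dislocated lattice consists of the points $(a,n+h(a))$, which we label by $(a,n)\in\mathbb Z^2\times\mathbb Z$.

The translation $Z$ raises $n$ by one. The translations $X$ and $Y$ move a point by $(1,0,0)$ and $(0,1,0)$ and then round to the nearest lattice point, with ties rounded upwards. So a step from column $a$ to column $a'$ changes $n$ to the unique $n'$ with

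$$
n'-n+h(a')-h(a)\in(-\tfrac12,\tfrac12].
$$

For the steps $(x,0)\to(x,1)$ with $x<0$, we have $h(a')-h(a)\in(\frac34,1)$, so $n'=n-1$. For every other step of $X$ or $Y$, we have $h(a')-h(a)\in(-\frac12,\frac12]$, so $n'=n$. The Fourier transform in $n$ now gives (1).

The algebra $I$ is the closed span of the operators $|a\rangle\langle a'|\otimes Z^k$. It therefore does not depend on where the labelling of each column starts. It is an ideal of $C(\mathbb T,\mathbb B)$, and hence of $A$.

**The commutator.** Since $S_x^*PS_x=P-p$, we have

$$
Y^*X^*YX=(1-P+wP)\bigl(1-(P-p)+\bar w(P-p)\bigr)=1-p+wp. \tag{3}
$$

Geometrically, a circuit around a plaquette closes up unless it encloses the dislocation, in which case it climbs one level.

**The quotient.** View $A$ as acting on $\ell^2(\mathbb Z^3)$, and consider the $*$-strong limit of $X^{-m}TX^m$ as $m\to+\infty$. For $T\in I$ the limit is $0$. For $T=X,Y,Z$ it is the corresponding ordinary translation of $\mathbb Z^3$, because $S_x^{-m}PS_x^m\to0$ strongly. The limit thus defines a $*$-homomorphism $\phi:A\to Q$ that vanishes on $I$.

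By (3), the images of $X,Y,Z$ in $A/I$ commute. They define a $*$-homomorphism $Q\to A/I$ inverse to the map induced by $\phi$. Hence (2) is exact.

## 3. Proof of Theorem 1

**Step 1: $\beta$ is a boundary.** By (3), the image of $\beta$ in the abelian group $K_1(A)$ is

$$
[Y^*X^*YX]=-[Y]-[X]+[Y]+[X]=0.
$$

By exactness of $K_0(Q)\xrightarrow{\partial}K_1(I)\to K_1(A)$, the class $\beta$ lies in $\partial K_0(Q)$.

**Step 2: only $\beta_{xy}$ can account for it.** Since $X$ and $Z$ commute, the inclusion $C^*(u,w)\subset Q$ lifts to a $*$-homomorphism into $A$. Since $Y$ and $Z$ commute, so does the inclusion $C^*(v,w)\subset Q$. Hence $\partial$ kills

$$
\beta_\emptyset,\ \beta_x,\ \beta_y,\ \beta_z,\ \beta_{xz},\ \beta_{yz}.
$$

So $\partial K_0(Q)$ is generated by $\partial\beta_{xy}$. By Step 1 this group is all of $\mathbb Z\beta$. Therefore $\partial\beta_{xy}=\pm\beta$.

**Step 3: $\partial\beta_{xyz}=0$.** Evaluation at $w=1$ maps (2) to the extension $0\to\mathbb K\to\mathbb B\to\mathbb B/\mathbb K\to0$. The unitaries $X(1)=S_x$, $Y(1)=S_y$ and $Z(1)=1$ commute. So the induced map $Q\to\mathbb B/\mathbb K$ lifts to a $*$-homomorphism $Q\to\mathbb B$, and naturality gives

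$$
(\mathrm{ev}_1)_*\circ\partial=0. \tag{4}
$$

But $(\mathrm{ev}_1)_*:K_0(I)\to K_0(\mathbb K)$ sends $[p]$ to $[p]$, so it is an isomorphism. Hence $\partial$ vanishes on $K_1(Q)$. ∎

## 4. The sign

We now fix the usual conventions. For a projection $f$ over $Q$ with self-adjoint lift $\tilde f$, put $\partial[f]=[\exp(2\pi i\tilde f)]$, as in [K, §3.1]. Write $u=e^{2\pi is}$ and $v=e^{2\pi ir}$, and orient $\mathbb T^2$ by $ds\wedge dr$. Take $\beta_{xy}=[f]-[1]$, where $f(u,v)$ is a rank-one projection with

$$
c_1(f)=\frac{i}{2\pi}\int_{\mathbb T^2}\operatorname{tr}(f\,df\wedge df)=1 .
$$

**Proposition 2.** *With these conventions, $\partial\beta_{xy}=[Y^*X^*YX]$. By (3), this is $+\beta$.*

The proof uses only that $X$ and $Y$ are unitary lifts of $u$ and $v$. The formula is the topological counterpart of the classical relation between Steinberg symbols and commutators [M, Br]. The projection below is a variant of Loring's [L], and the exchange of variables is modelled on Atiyah's rotation trick [At].

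*Proof.* **A Bott projection.** For $0\le s\le1$, let $q(u)\in M_2(\mathbb C)$ be the projection onto $(\sin\pi s,\cos\pi s)$. Write $D_a=\operatorname{diag}(a,1)$ and set

$$
f(u,v)=\begin{cases}D_v^*\,q(u)\,D_v,&0\le s\le\frac12,\\ q(u),&\frac12\le s\le1.\end{cases}
$$

This is continuous on $\mathbb T^2$, because $q$ is diagonal at $s=0,\frac12,1$. For $s\le\frac12$ it projects onto $\psi=(\bar v\sin\pi s,\cos\pi s)$, so

$$
\operatorname{tr}(f\,df\wedge df)=d(\psi^*d\psi)=-2\pi i\,d(\sin^2\pi s)\wedge dr .
$$

For $s\ge\frac12$ the form vanishes. Thus $c_1(f)=1$.

**Lifting loops.** Let $g(t)$, $0\le t\le1$, be a loop of unitaries in $M_2(Q)$ based at $1$. Lift it to a path of unitaries $G(t)$ in $M_2(A)$ with $G(0)=1$, and put $\delta(g)=[G(1)]\in K_1(I)$. Two lifts differ by a path of unitaries in $1+M_2(I)$ starting at $1$, so $\delta(g)$ is well defined.

It is also homotopy invariant. Indeed, a nearby loop has the form $ge^{ik}$, where $k$ is a self-adjoint path vanishing at both ends. Lift $k$ to a path $\tilde k$ of the same kind. Then $Ge^{i\tilde k}$ lifts the nearby loop and has the same endpoint as $G$.

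**Two homotopic loops.** For a unitary $a$ commuting with a projection $E$, write $a^E=1-E+aE$. With $\lambda=e^{2\pi it}$, define

$$
F(\lambda,u,v)=\bigl(\lambda^{q(u)}\bigr)^*\lambda^{f(u,v)},\qquad g(\lambda,u,v)=F(u,\lambda,v)^* .
$$

We have $F=1$ whenever one of its variables equals $1$. So $F$ defines an element of $\pi_3(U(2))$. Exchanging two variables negates this element, and so does pointwise inversion. Hence $F$ and $g$ are homotopic relative to the boundary of the cube $[0,1]^3$. Regarding both as loops in $t$, we get $\delta(F)=\delta(g)$.

The loop $F$ has the lift $\exp(-2\pi it\,q(X))\exp(2\pi it\tilde f)$. Since $q(X)$ is a projection, $\delta(F)=\partial[f]=\partial\beta_{xy}$.

For $t\le\frac12$, the loop $g$ has the lift

$$
G(t)=D_Y^*\,\bigl(X^{q(\lambda)}\bigr)^*\,D_Y\,X^{q(\lambda)} .
$$

Here $X^{q(\lambda)}$ runs from $\operatorname{diag}(1,X)$ to $\operatorname{diag}(X,1)$. So $G(0)=1$ and $G(\frac12)=\operatorname{diag}(Y^*X^*YX,1)$. For $t\ge\frac12$ we have $g=1$, and we keep $G$ constant. Thus $\delta(g)=[Y^*X^*YX]$. ∎

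## 5. The Real case

The translations $X,Y,Z$ have real matrix entries on $\ell^2(\mathbb Z^3)$. So (2) is the complexification of an extension of real C\*-algebras, for which we keep the same letters. The evaluations at $w=1$ and $w=-1$ are real homomorphisms.

We use the standard real counterparts of (a)–(c) [S]. Write $KO_*=KO_*(\mathbb R)$.

* $KO_{-1}=0$ and $KO_0=\mathbb Z$. Also $KO_1=\{0,\eta\}$, where $\eta$ is the class of the unitary $-1$, and $\eta^2\ne0$.
* The long exact sequence is natural and $KO_*$-linear.
* $KO_*(I)$ is a free $KO_*$-module on $[p]$ and $\beta$, of degrees $0$ and $1$.
* $KO_*(Q)$ is a free $KO_*$-module on the eight products of distinct classes among $[u],[v],[w]\in KO_1(Q)$. We again call these $\beta_\emptyset,\dots,\beta_{xyz}$.

In the last basis we may replace $\beta_{xyz}=\beta_{xy}\cdot[w]$ by

$$
\beta'_{xyz}=\beta_{xy}\cdot[-w]=\beta_{xyz}+\eta\beta_{xy}.
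$$

These two classes have the same complexification.

**Theorem 3.** *In real K-theory, $\partial\beta_{xy}=\pm\beta$, and $\partial$ kills $\beta_\emptyset,\beta_x,\beta_y,\beta_z,\beta_{xz},\beta_{yz}$ and $\beta'_{xyz}$. Consequently $\partial\beta_{xyz}=\eta\beta\neq0$.*

*Proof.* Step 1, the liftings in Step 2, and equation (4) hold verbatim. The liftings dispose of the first six classes. By (4), the image of $\partial$ lies in $\ker(\mathrm{ev}_1)_*=KO_*\cdot\beta$. Comparing degrees gives

$$
\partial\beta_{xy}\in\mathbb Z\beta,\qquad \partial\beta'_{xyz}\in\{0,\eta\beta\}.
$$

Since $KO_{-1}=0$, the top generator contributes nothing to $KO_2(Q)$. So $\partial KO_2(Q)$ is generated by $\partial\beta_{xy}$. It contains $\beta$ by Step 1, and hence $\partial\beta_{xy}=\pm\beta$.

Now evaluate at $w=-1$. The induced map $Q\to\mathbb B/\mathbb K$ factors through the endomorphism of $Q$ that fixes $u,v$ and sends $w$ to $-1$. This endomorphism kills $[-w]$, and hence $\beta'_{xyz}$. By naturality, $(\mathrm{ev}_{-1})_*\partial\beta'_{xyz}=0$. On the other hand,

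$$
(\mathrm{ev}_{-1})_*(\eta\beta)=\eta\cdot[1-2p]=\eta^2\ne0 .
$$

Therefore $\partial\beta'_{xyz}=0$. The last assertion follows by linearity. ∎

By $KO_*$-linearity, Theorem 3 determines $\partial$ in all eight degrees. It proves the Real statement of [K, §4.3], and shows that the top generator there must be taken to be $\beta'_{xyz}$, the one that vanishes on the plane $w=-1$. This agrees with the rule in physics that the weak $\mathbb Z_2$ index is read off at momentum $k_z=\pi$ [RZV, TK].

## 6. Two variants

**Other Burgers vectors.** The extension for a primitive Burgers vector is defined in [K, §4.1] by transporting (2) along an element of $GL_3(\mathbb Z)$, so Theorem 1 applies to it.

One can also model the Burgers vector $(0,0,b)$, for any integer $b$, by replacing $\bar w$ with $\bar w^{\,b}$ in (1). The commutator (3) becomes $1-p+w^bp$, so Proposition 2 gives $\partial\beta_{xy}=b\beta$. The other seven complex generators are killed exactly as before.

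**No periodicity in $x$ and $y$.** Let $H$ be a separable infinite-dimensional Hilbert space, and let $C=\ell^\infty(\mathbb Z^2,\mathbb K(H))$. The $z$-invariant Roe algebra of $\mathbb Z^3$ is $C\rtimes\mathbb Z^3$, where the third generator acts trivially. Put $I'=I\otimes\mathbb K(H)$.

The unitaries $X,Y,Z$ implement the action on $C$ and commute modulo $I\otimes1$. Moreover $C\cdot(I\otimes1)\subset I'$. By the universal property of the crossed product,

$$
c\,u^lv^mw^n\longmapsto c\,X^lY^mZ^n
$$

defines a $*$-homomorphism from $C\rtimes\mathbb Z^3$ to the corona algebra $M(I')/I'$. This gives a boundary map $K_*(C\rtimes\mathbb Z^3)\to K_{*-1}(I')\cong K_{*-1}(I)$.

Tensoring with a rank-one projection on $H$ maps (2) into the resulting extension. By naturality and Theorem 1, the new boundary map sends the image of $\beta_{xy}$ to $\beta$ and the image of $\beta_{xyz}$ to $0$. This is the lattice form of [K, §4.2].
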